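\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\def\R{\mathbb{R}}
\def\t{\theta}
\def\w{\omega}
\def\eps{\varepsilon}
\def\En{\mathcal{E}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Root reconstruction for heavy-tailed random walks on trees]{Nonlinear capacity and optimal root reconstruction for heavy-tailed random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real-valued trait evolves along the edges of a tree by independent increments with stable-like densities of index $\alpha\in(0,2)$, and is observed at the leaves. For every finite tree we determine the Fisher information about the value at the root and the minimax estimation error, up to constants that do not depend on the tree. Both are given by a nonlinear capacity, which takes the place of the effective conductance of the Gaussian theory. On an infinite tree with unit edge lengths, the root can be reconstructed if and only if some nonzero flow $\t$ satisfies
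\[
\sum_e\t_e^{1+\alpha/2}\Big(2+\log_+\frac1{|e|\,\t_e^{\alpha/2}}\Big)^{1-\alpha/2}<\infty,
\]
where $|e|$ is the depth of the edge $e$. The logarithm is caused by jumps that hide in Gaussian fluctuations. It cannot be removed, although it disappears when the conditional variances of the increments are revealed. The optimal error is attained by a recursively truncated estimating equation.
\end{abstract}

\maketitle

\section{Introduction}

The question of how much the leaves of a tree remember about its root arises in information theory, statistical physics and evolutionary biology (cf. \cite{EKPS}). For continuous traits the classical model is Brownian motion along the branches. L\'evy processes, and stable and Cauchy processes in particular, are used in order to account for rare large changes (cf. \cite{LSL}, \cite{EM} and \cite{BD}).

We study the tree-indexed random walk
\begin{equation}\label{eq:model}
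X_v=x+\sum_{e\text{ on the path from the root to }v}\xi_e ,
\end{equation}
where the increments $\xi_e$ are independent and heavy-tailed. The main example is the increment of a symmetric $\alpha$-stable process, $0<\alpha<2$, over a time equal to the length $\ell_e$ of the edge. The tree and its edge lengths are known and arbitrary. The problem is to decide on which trees $x$ can be recovered from the leaves, and with what accuracy.

For Brownian motion the answer is complete. The Fisher information is the effective conductance between the root and the leaves, the resistances being the edge lengths. Along a sequence of trees, a consistent estimator exists if and only if this quantity diverges (\cite{Ane}, \cite{HD}). Exact criteria on general trees are also known for some spin systems. \cite{EKPS} and \cite{PP10} show that reconstruction for the Ising model is governed by an $L^2$ capacity, and the recent preprint \cite{OA} gives an $L^3$ criterion for the ferromagnetic four-state Potts model on trees of bounded degree.

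Less is known for non-Gaussian continuous traits. \cite{FR} characterize consistency for Markov chains on countable spaces by their big bang condition, which requires the branching to accumulate at the root. \cite{Vu} extend this to real-valued processes for which an injective transform of the trait has affine conditional mean and variance $O(t)$. These results concern nested trees of bounded height. For unbounded height the big bang condition is not sufficient, even for Brownian motion (\cite{HD}). For stable increments we know of no earlier criterion, and no matching error bounds, valid on general trees.

We give both. The Fisher information of any finite tree is comparable to an explicit capacity, and the minimax error to the inverse square root of this capacity (Theorem \ref{thm:finite}). This characterizes consistency along arbitrary sequences of trees (Corollary \ref{cor:cons}), as well as reconstruction and tail triviality on arbitrary infinite trees (Theorem \ref{thm:infinite}).

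Two natural guesses for the criterion are wrong. Weighted averages of the leaves lead to the energy $\sum\ell_e\t_e^{\alpha}$ of a flow $\t$, and they are far from optimal. One may instead write symmetric stable increments as Gaussian variables with random variances, and reveal the variances. This leads to the energy $\sum\ell_e\t_e^{1+\alpha/2}$, which is too optimistic. The reason is as follows. If a subtree carries information $\t$, and a jump of size $\t^{-1/2}$ above it has small probability $u$, then jumps can be detected only from size $(\t^{-1}\log(1/u))^{1/2}$ on. Smaller jumps contribute their full variance. For one contaminated Gaussian observation such logarithmic losses are classical (\cite{Huber}, \cite{Bickel}). The difficulty is to show that they accumulate on a tree with no regularity, where the likelihoods of subtrees need not be close to Gaussian and where one cannot afford to lose a constant factor per generation.

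Our estimator applies Huber's truncation recursively, with thresholds determined by a flow. For the converse we follow the principle of \cite{PP10} that a recursive loss of information produces a flow of bounded potential. Their theorem treats one-step recursions with a power-type loss, whereas the loss here also depends on the shape of the likelihood. We therefore couple the Fisher information with its second-order analogue. When the resulting functional is nearly conserved over many branchings, the experiment is nearly Gaussian, and a change of measure in the manner of \cite{BL} yields the logarithm. The remaining edges are charged to the losses that occur below them.

Section \ref{sec:model} fixes the assumptions and defines the capacity. The estimator and the main theorems are in Section \ref{sec:main}. Section \ref{sec:two} contains the two estimates on which they rest, and Section \ref{sec:ex} gives examples. The theorems are proved in Section \ref{sec:proofs}, the lemmas of Section \ref{sec:two} in Section \ref{sec:lemmas}, and some elementary facts in Section \ref{sec:aux}.

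\section{Model, assumptions and capacity}\label{sec:model}

Let $T$ be a locally finite tree with root $o$, at least one edge, and edge lengths $\ell_e>0$. It is either finite, or infinite without leaves. The endpoints of an edge $e$ are $e^-$ and $e^+$, the first being closer to the root. We write $f\le e$ if the edge $f$ lies on the path from $o$ to $e^+$, and we set $|e|=\sum_{f\le e}\ell_f$. The edges leaving $e^+$ away from the root form the set $\ch(e)$, and those leaving $o$ form $\ch(o)$. An edge is \emph{terminal} if $\ch(e)=\emptyset$. A \emph{ray} is a maximal path starting at $o$.

The law of \eqref{eq:model} is denoted by $P_x$. Throughout,
\[
0<\alpha<2,\qquad \beta=\alpha/2,\qquad \gamma=1-\alpha/2 .
\]

\subsection{Assumptions}
The variables $\xi_e$ are independent, and $\ell_e^{-1/\alpha}\xi_e$ has a known density $\varphi_e$. We suppose that the following two conditions hold with a constant $A\ge1$ common to all edges.

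\begin{assumption}[Stable-like tails]\label{ass:tail}
For all $z\in\R$,
\[
A^{-1}(1+|z|)^{-1-\alpha}\le\varphi_e(z)\le A(1+|z|)^{-1-\alpha}.
\]
\end{assumption}

\begin{assumption}[Smoothness]\label{ass:smooth}
The density $\varphi_e$ is of class $C^2$, and $|\varphi_e'|+|\varphi_e''|\le A\varphi_e$.
\end{assumption}

Both hold for strictly $\alpha$-stable processes with jumps of both signs, by the classical expansions of stable densities (cf. \cite{Zol}), and for Student increments with $\alpha$ degrees of freedom. Symmetry is not required. The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and $A$ and may change from line to line. Assumption \ref{ass:tail} gives
\begin{equation}\label{eq:tail}
P(|\xi_e|>t)\le C\ell_et^{-\alpha},\qquad E\min(\xi_e^2,t^2)\le C\ell_et^{2-\alpha},\qquad t>0 .
\end{equation}
The same bounds hold for the difference of two independent copies of $\xi_e$. The density $\psi_e$ of $\xi_e$ satisfies
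\begin{equation}\label{eq:low}
\psi_e(z)\ge A^{-1}\ell_e\,(\ell_e^{1/\alpha}+|z|)^{-1-\alpha}.
\end{equation}

\subsection{Flows and capacity}
A \emph{flow} is a family $\t_e\ge0$ such that $\t_e=\sum_{f\in\ch(e)}\t_f$ for every non-terminal $e$. We identify it with a measure on rays, of total mass $\|\t\|=\sum_{e\in\ch(o)}\t_e$. Put
\[
\Lambda(u)=2+\log_+(1/u),\qquad w_e(t)=\ell_e\,t^{\beta}\,\Lambda(|e|t^{\beta})^{\gamma},\qquad w_e(0)=0 .
\]
The \emph{energy} and the \emph{maximal potential} of a flow are
\[
\En(\t)=\sum_e\t_e\,w_e(\t_e),\qquad V(\t)=\sup_{\text{rays }\w}\ \sum_{e\in\w}w_e(\t_e),
\]
and the \emph{capacity} of the tree is
\begin{equation}\label{eq:cap}
\Capa(T)=\sup\{\|\t\|:\ V(\t)\le1\}.
\end{equation}
For $\alpha=2$ this formula would give the effective conductance. Without the factor $\Lambda^\gamma$ it would give the $L^{1+\beta}$ capacity of \cite{PP10}. The following lemma is proved in Section \ref{sec:aux}.

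\begin{lem}\label{lem:cap}
\begin{enumerate}
\item[(i)] For $0\le a\le1$ we have $a^{\beta}w_e(t)\le w_e(at)\le a^{\beta/2}w_e(t)$.
\item[(ii)] If $\En(\t)\le b\|\t\|$ with $b\ge1$, then $\Capa(T)\ge\frac12(2b)^{-2/\beta}\|\t\|$.
\item[(iii)] Let $T$ be infinite, and let $T^{(n)}$ consist of its first $n$ generations. Then $\Capa(T^{(n)})$ decreases to $\Capa(T)$. This limit is positive if and only if some nonzero flow has finite energy.
\end{enumerate}
\end{lem}

\section{Construction of the estimator and main results}\label{sec:main}

\subsection{Construction of the estimator}
Let $T$ be finite and let $\t$ be a nonzero flow. Delete the edges that carry no flow, and set
\begin{equation}\label{eq:tau}
u_e=|e|\t_e^{\beta},\qquad K_e=\Lambda(u_e)^{1/2},\qquad \tau_e=K_e\,\t_e^{1/2}.
\end{equation}
Starting from the leaves, define functions of $z\in\R$ by
\[
M_e(z)=\begin{cases}\t_e\,(X_{e^+}-z),& e\text{ terminal},\\ \sum_{f\in\ch(e)}\bar M_f(z),&\text{otherwise},\end{cases}
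\qquad
\bar M_e(z)=\max\big(-9\tau_e,\min(M_e(z),9\tau_e)\big).
\]
By induction, $M_e$ and $\bar M_e$ are nonincreasing, piecewise affine and $\t_e$-Lipschitz. The function $M=\sum_{e\in\ch(o)}\bar M_e$ is positive near $-\infty$ and negative near $+\infty$. We let $\hat x_\t$ be the midpoint of its zero set.

Without truncation $\hat x_\t$ would be the average of the leaves with weights $\t$. The truncation limits the influence of a subtree that lies further than about $K_e\t_e^{-1/2}$ from the candidate value $z$.

\subsection{Main results}
For a finite tree, $I(T)$ denotes the Fisher information about $x$ contained in the values at the leaves. It does not depend on $x$. Estimators are functions of these values.

\begin{thm}[Optimal reconstruction: finite trees]\label{thm:finite}
Under Assumptions \ref{ass:tail} and \ref{ass:smooth}, the following hold for every finite tree.
\begin{enumerate}
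\item[(i)] $c\,\Capa(T)\le I(T)\le C\,\Capa(T)$.
\item[(ii)] Every estimator $\hat x$ satisfies
\[
\sup_xP_x\big(|\hat x-x|\ge c\,\Capa(T)^{-1/2}\big)\ge1/3 .
\]
\item[(iii)] For every $\eps\in(0,1)$ there is an estimator $\hat x$ such that
\[
\sup_xP_x\big(|\hat x-x|>C\eps^{-2/\alpha}\Capa(T)^{-1/2}\big)\le\eps .
\]
For symmetric increments one can take $\hat x=\hat x_\t$ with a suitable flow $\t$.
\end{enumerate}
\end{thm}

\begin{cor}[Consistency]\label{cor:cons}
Let $(T_n)$ be any sequence of finite trees, and let Assumptions \ref{ass:tail} and \ref{ass:smooth} hold with fixed $\alpha$ and $A$. A consistent estimator of $x$ exists if and only if $\Capa(T_n)\to\infty$.
\end{cor}

The trees need not be nested, and their heights, degrees and edge lengths are unrestricted.

On an infinite tree, we say that the root is \emph{reconstructible} if, for some $x\ne x'$, the total variation distance between the laws of generation $n$ under $P_x$ and $P_{x'}$ does not tend to zero. The \emph{tail field} is $\bigcap_n\mathcal G_n$, where $\mathcal G_n$ is generated by the values in generations $n,n+1,\dots$.

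\begin{thm}[Reconstruction criterion: infinite trees]\label{thm:infinite}
Let $T$ be infinite. Under Assumptions \ref{ass:tail} and \ref{ass:smooth}, the following are equivalent:
\begin{enumerate}
\item[(a)] there is a nonzero flow with $\sum_e\ell_e\,\t_e^{1+\alpha/2}\,\Lambda\big(|e|\t_e^{\alpha/2}\big)^{1-\alpha/2}<\infty$;
\item[(b)] the root is reconstructible;
\item[(c)] the tail field is not trivial under $P_0$.
\end{enumerate}
\end{thm}

A tree is spherically symmetric if the number of children of a vertex depends only on its generation.

\begin{cor}[Series test]\label{cor:series}
In Theorem \ref{thm:infinite} let $\ell_e=1$ for all $e$, and let $N_n$ be the size of generation $n$. The condition
\begin{equation}\label{eq:series}
\sum_nN_n^{-\alpha/2}\Big(2+\log_+\frac{N_n^{\alpha/2}}n\Big)^{1-\alpha/2}<\infty
\end{equation}
is necessary for reconstruction. It is also sufficient if $T$ is spherically symmetric.
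\end{cor}

\section{Truncation error and loss of information}\label{sec:two}

In this section $T$ is finite. When the flow is clear from the context we write $w_e$ for $w_e(\t_e)$. The main results follow from two propositions.

\begin{prop}[error of the estimator]\label{prop:upper}
Suppose that the $\xi_e$ are independent, symmetric and satisfy \eqref{eq:tail}. For every nonzero flow $\t$ and every $x$,
\[
P_x\big(|\hat x_\t-x|>\|\t\|^{-1/2}\big)\le C\,V(\t).
\]
\end{prop}

\begin{prop}[information bound]\label{prop:lower}
Under Assumptions \ref{ass:tail} and \ref{ass:smooth} there is a flow $\t$ with $\|\t\|\ge I(T)$ and $\En(\t)\le C\|\t\|$.
\end{prop}

We deduce them from three lemmas, which are proved in Section \ref{sec:lemmas}. The first says that most rays are never truncated.

\begin{lem}[untruncated rays]\label{lem:rays}
In the setting of Proposition \ref{prop:upper}, take $x=0$. For a ray $\w$, let $E_\w$ be the event that $|M_e(z)|<9\tau_e$ for all $e\in\w$ and all $|z|\le\|\t\|^{-1/2}$. Then
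\[
E\,M(0)^2\le C\,V(\t)\|\t\|,\qquad \sum_\w\t(\w)P(E_\w^c)\le C\,V(\t)\|\t\| .
\]
\end{lem}

The other two describe the loss of information across an edge. Call a family of probability densities $p(x)=p(x;\cdot)$ on $\R^m$ \emph{regular} if $p(x;y)=p(0;y-x\mathbf 1)$ is positive, bounded and $C^2$ in $x$, and $(|p'|+|p''|)/p$ is bounded. Primes denote derivatives in $x$. For such a family put
\[
I(p)=\int\frac{(p')^2}p\,dy,\qquad J(p)=\int\frac{(p'')^2}p\,dy,\qquad Z(p)=\max\Big(I(p),\tfrac12\sqrt{J(p)}\Big).
\]
These numbers do not depend on $x$, and $I(p)>0$. A Gaussian family has $J=2I^2$, so that its maximum is attained strictly by the first term.

Let $p_e(x)$ be the density of the leaves below $e$ given $X_{e^-}=x$. For a terminal edge, $p_e(x;y)=\psi_e(y-x)$. For any other edge,
\[
p_e(x)=\int\psi_e(a)\,q_e(x+a)\,da,\qquad q_e(x)=\prod_{f\in\ch(e)}p_f(x).
\]
All these families are regular. Write
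\[
Z_e=Z(p_e),\qquad h_e=\ell_eZ_e^{\beta}.
\]
By Lemma \ref{lem:calc} below, $Z_e\le Z(q_e)\le\sum_{f\in\ch(e)}Z_f$ for non-terminal $e$.

\begin{lem}[loss across an edge: general case]\label{lem:basic}
Every edge satisfies $h_e\le C$. If $e$ is not terminal, then $Z_e\le(1-ch_e)Z(q_e)$.
\end{lem}

A \emph{cut below} $e$ is a set $\Pi$ of edges $f\ge e$ that meets every ray through $e$ exactly once.

\begin{lem}[loss across an edge: nearly Gaussian case]\label{lem:key}
There is $\delta_0\in(0,1)$, depending only on $\alpha$ and $A$, with the following property. Suppose that $0<\delta\le\delta_0$, that $h_e\le\delta$, and that some cut $\Pi$ below $e$ satisfies
\[
\sum_{f\in\Pi}Z_f\le(1+\delta)Z_e,\qquad \sum_{f\in\Pi}Z_f^2\le\delta Z_e^2 .
\]
Then $e$ is not terminal and $Z_e\le\big(1-ch_e\log^\gamma(1/\delta)\big)Z(q_e)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
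The estimator commutes with translations, so we take $x=0$. Let $r=\|\t\|^{-1/2}$. Where $|M_e|<9\tau_e$, the functions $\bar M_e$ and $M_e$ have the same slope. Elsewhere the slope of $\bar M_e$ is nonpositive. Induction from the leaves gives
\[
-M'(z)\ge\sum_\w\t(\w)\mathbf 1_{E_\w}\qquad\text{for almost all }|z|\le r .
\]
By Lemma \ref{lem:rays} and Markov's inequality, outside an event of probability $CV(\t)$ the right side is at least $\|\t\|/2$ and $|M(0)|<r\|\t\|/2$. In that case $M(-r)>0>M(r)$, and so $|\hat x_\t|<r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
\emph{Step 1: the flow.} Define the relative loss at an edge by
\[
\lambda_e=1-\frac{Z_e}{\sum_{f\in\ch(e)}Z_f}\quad\text{for non-terminal }e,\qquad \lambda_e=1\quad\text{for terminal }e,
\]
and put
\begin{equation}\label{eq:flow}
\pi_e=\prod_{f<e}(1-\lambda_f),\qquad \t_e=\pi_eZ_e .
\end{equation}
Then $\t$ is a positive flow and $\|\t\|=\sum_{e\in\ch(o)}Z_e\ge I(T)$. Lemma \ref{lem:basic} gives $h_e\le C\lambda_e$ for all edges, and therefore
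\begin{equation}\label{eq:nolog}
\ell_e\t_e^\beta=\pi_e^\beta h_e\le C\pi_e^\beta\lambda_e .
\end{equation}
For $0<a\le1$ we have $1-(1-\lambda)^a\ge a\lambda$. Telescoping along any ray $\w$ through $e$ yields
\begin{equation}\label{eq:tele}
\sum_{f\in\w,\ f\ge e}\lambda_f\pi_f^a\le\pi_e^a/a .
\end{equation}
It remains to insert the logarithm in \eqref{eq:nolog}.

\emph{Step 2: good edges.} Let $u_e=|e|\t_e^\beta$ and $\delta_e=u_e^{1/4}$. Define a window below $e$, and the average loss in it, by
\[
\W_e=\{g\ge e:\ \t_g>\delta_e\t_e,\ \pi_g\ge\pi_e/2\},\qquad D_e=\sum_{g\in\W_e}\lambda_g\frac{\t_g}{\t_e}.
\]
Fix a small constant $u_0\in(0,1)$. Call $e$ \emph{bad} if $u_e<u_0$ and $D_e>\delta_e$, and \emph{good} otherwise. We claim that
\begin{equation}\label{eq:good}
w_e\le C\pi_e^\beta\lambda_e\qquad\text{for good }e .
\end{equation}
If $u_e\ge u_0$, this follows from \eqref{eq:nolog}. Suppose then that $u_e<u_0$ and $D_e\le\delta_e$. Since $e\in\W_e$, we have $h_e\le C\lambda_e\le C\delta_e$.

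On each ray through $e$, take the first edge $f\ge e$ such that
\[
\t_f\le\delta_e\t_e\qquad\text{or}\qquad\sum_{e\le g\le f}\lambda_g>1/2 .
\]
Such an edge exists, because terminal edges have loss $1$. These edges form a cut $\Pi$ below $e$. For $f\in\Pi$ put $a_f=\sum_{e\le g<f}\lambda_g\le1/2$. Then $\pi_f/\pi_e\ge1-a_f\ge1/2$, so
\[
\frac{Z_f}{Z_e}\le(1+2a_f)\frac{\t_f}{\t_e}\le2\,\frac{\t_f}{\t_e}.
\]
Every $g$ with $e\le g<f$ lies in $\W_e$. Hence $\sum_\Pi a_f\t_f/\t_e\le D_e$, and
\[
\sum_\Pi Z_f\le(1+2\delta_e)Z_e .
\]
If $f\in\Pi$ and $\t_f>\delta_e\t_e$, then $f\in\W_e$ as well and $a_f+\lambda_f>1/2$. The total flow through such edges is thus at most $2D_e\t_e$, and
\[
\sum_\Pi Z_f^2\le4(\delta_e+2D_e)Z_e^2\le12\,\delta_eZ_e^2 .
\]
If $u_0$ is small enough, Lemma \ref{lem:key} applies with $\delta=C\delta_e$, and $\log(1/\delta)\ge c\Lambda(u_e)$. We obtain $\lambda_e\ge ch_e\Lambda(u_e)^\gamma$, which is \eqref{eq:good}.

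\emph{Step 3: bad edges.} For a bad edge, $\t_e\le\delta_e^{-1}\sum_{g\in\W_e}\lambda_g\t_g$ and $\Lambda(u_e)^\gamma\delta_e^{-1}\le Cu_e^{-3/8}$. Let $\mathcal B_g$ be the set of bad edges $e$ with $g\in\W_e$. All of them lie on the path to $g$. We get
\begin{equation}\label{eq:bad}
\sum_{e\text{ bad}}\t_ew_e\le C\sum_g\lambda_g\t_g\sum_{e\in\mathcal B_g}\ell_e\t_e^\beta u_e^{-3/8}.
\end{equation}
On $\mathcal B_g$ we have $\pi_e\le2\pi_g$. So \eqref{eq:nolog} and \eqref{eq:tele} give
\begin{equation}\label{eq:cs1}
\sum_{e\in\mathcal B_g}\ell_e\t_e^\beta\le C\pi_g^\beta .
\end{equation}
Next fix $k\ge0$, put $m=(2^k\t_g)^\beta$, and consider the edges of $\mathcal B_g$ with $2^k\t_g\le\t_e<2^{k+1}\t_g$. They satisfy $\t_e^\beta\le2m$ and $m|e|\le u_e=\delta_e^4<2^{-4k}$. The intervals $(m|e|-m\ell_e,\,m|e|]$ are disjoint, so the sum of $\ell_e\t_e^\beta u_e^{-3/4}$ over these edges is at most
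\[
2\int_0^{2^{-4k}}z^{-3/4}\,dz=8\cdot2^{-k}.
\]
Hence $\sum_{\mathcal B_g}\ell_e\t_e^\beta u_e^{-3/4}\le16$. By \eqref{eq:cs1} and the Cauchy--Schwarz inequality, the inner sum in \eqref{eq:bad} is at most $C\pi_g^{\beta/2}$. Together with \eqref{eq:good} and \eqref{eq:tele}, this gives
\[
\En(\t)\le C\sum_g\t_g\lambda_g\pi_g^{\beta/2}=C\sum_\w\t(\w)\sum_{g\in\w}\lambda_g\pi_g^{\beta/2}\le C\|\t\| .\qedhere
\]
\end{proof}

\section{Examples and comparisons}\label{sec:ex}

In this section the increments are symmetric $\alpha$-stable. Any nondecreasing sequence $N_n\ge1$ gives, up to a factor $2$, the generation sizes of a spherically symmetric tree: it suffices to round to powers of $2$.

\subsection{Weighted averages}
Let $\ell_e=1$. The error of an estimator $\sum a_vX_v$ with $\sum a_v=1$ is stable with scale $(\sum_e|\t_e|^\alpha)^{1/\alpha}$, where $\t_e$ is the total weight below $e$. Generation $n$ contributes at least $N_n^{1-\alpha}$ to this sum if $\alpha>1$, and at least $1$ if $\alpha\le1$.

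\begin{example}[polynomial growth]
Let $T$ be spherically symmetric with $N_n\asymp n^d$. By Corollary \ref{cor:series} the root is reconstructible if and only if $d>2/\alpha$. Weighted averages can have tight errors only if $\alpha>1$ and $d>1/(\alpha-1)$, which is a strictly stronger condition. For Cauchy increments the threshold is $d=2$, although averaging fails on every tree.
\end{example}

\subsection{Observed variances}
Again let $\ell_e=1$. We may write $\xi_e=\sqrt{R_e}\,\zeta_e$ with $\zeta_e$ standard normal and $R_e$ positive $\beta$-stable, all independent. An observer who knows the $R_e$ faces a Gaussian model. He can reconstruct the root exactly when the network with resistances $R_e$ is transient. \cite{PP96} characterize the graphs that remain transient for every law of i.i.d.\ resistances. For a given heavy-tailed law, the recursion method of \cite{PP10} yields the following criterion, proved in Section \ref{sec:proofs}.

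\begin{prop}[random resistances]\label{prop:res}
Let an infinite tree carry i.i.d.\ resistances $R_e>0$, with $P(R_e>t)\asymp t^{-\beta}$ for $t\ge1$. The network is almost surely transient if some nonzero flow satisfies $\sum_e\t_e^{1+\beta}<\infty$. Otherwise it is almost surely recurrent.
\end{prop}

\begin{example}[the logarithm is necessary]
Let $T$ be spherically symmetric with
\[
N_n\asymp\big(n\log n\,(\log\log n)^b\big)^{2/\alpha}.
\]
With observed variances the root can be reconstructed as soon as $b>1$, by Proposition \ref{prop:res} applied to the uniform flow. In our model the general term of \eqref{eq:series} is of order $(\log\log n)^{\gamma-b}/(n\log n)$. So the root is reconstructible if and only if $b>2-\alpha/2$.
\end{example}

\subsection{A finite tree}
Take the binary tree with $m\ge2$ generations, and give the edges of generation $k$ the length $2^{k\beta}$. Every flow of mass $t$ has a ray that carries at least $t2^{-k}$ in generation $k$ for all $k$. So the uniform flow minimizes $V$, and its potential is of order $m\,t^\beta\Lambda(t^\beta)^\gamma$. Thus $\Capa(T)\asymp(m\log^\gamma m)^{-1/\beta}$, and the optimal error is of order
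\[
m^{1/\alpha}(\log m)^{1/\alpha-1/2}.
\]

\section{Proofs of main results}\label{sec:proofs}

For a regular family, the total variation distance is at most the $L^2$ distance between the square roots of the densities. By Lemma \ref{lem:calc}(iii),
\begin{equation}\label{eq:tv}
d_{TV}\big(p(x),p(x')\big)\le\tfrac12|x-x'|\,I(p)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Proposition \ref{prop:lower} and Lemma \ref{lem:cap}(ii) give $I(T)\le C\Capa(T)$. Let $r=\frac23I(T)^{-1/2}$. By \eqref{eq:tv}, the laws of the leaves under $P_0$ and $P_r$ are at distance at most $1/3$. Hence every estimator satisfies
\begin{equation}\label{eq:two}
\max_{x\in\{0,r\}}P_x(|\hat x-x|\ge r/2)\ge1/3,
\end{equation}
and (ii) follows.

For (iii), choose a flow with $V\le1$ and mass at least $\Capa(T)/2$, and multiply it by $\eta^{2/\beta}$, where $0<\eta\le1$. By Lemma \ref{lem:cap}(i) the new flow $\t$ satisfies $V(\t)\le\eta$. For symmetric increments, Proposition \ref{prop:upper} with $\eta=\eps/C$ gives the claim.

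In general, let $X'$ be an independent copy of the process started at $0$, and apply $\hat x_\t$ to $X-X'$. This process starts at $x$, and its increments are symmetric and satisfy \eqref{eq:tail}. The conditional probability of error given $X'$ does not depend on $x$. By Fubini's theorem we may therefore replace $X'$ by a suitable fixed realization.

Finally, (iii) with $\eps=1/4$ and \eqref{eq:two} show that $r\le C\Capa(T)^{-1/2}$. This is the lower bound in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cons}]
If $\Capa(T_n)\to\infty$, apply Theorem \ref{thm:finite}(iii) with $\eps_n\to0$ slowly. Otherwise $I(T_n)$ is bounded along a subsequence. By \eqref{eq:tv} there is then a fixed $r>0$ for which \eqref{eq:two} holds along this subsequence. No estimator is consistent at both $0$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Suppose (a). Then $\Capa(T^{(n)})\ge\Capa(T)>0$ by Lemma \ref{lem:cap}(iii). By Theorem \ref{thm:finite}(iii) with $\eps=1/4$, if $|x-x'|$ is large enough, the laws of generation $n$ are at distance at least $1/2$ for all $n$. This gives (b).

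Suppose (b). By translation we may take $x'=0$. Since the increments have positive densities, $P_x$ has a density $L$ with respect to $P_0$ on $\mathcal G_1$. The distance on $\mathcal G_n$ is $\frac12E_0|E_0[L\mid\mathcal G_n]-1|$. If the tail field were trivial, this would tend to zero by backward martingale convergence. So (c) holds.

Suppose that (a) fails, and let $T_v$ be the subtree rooted at a vertex $v$. A flow of finite energy on $T_v$ extends to one on $T$: only finitely many edges are added, and increasing $|e|$ decreases $w_e$. Hence $\Capa(T_v)=0$ for every $v$, and $I(T_v^{(n)})\to0$ by Theorem \ref{thm:finite}(i).

Let $F$ be a tail event. Its conditional probability given the first $m$ generations is a function of the values $(x_v)$ in generation $m$. By the Markov property and \eqref{eq:tv}, the values of this function at $(x_v)$ and $(x'_v)$ differ by at most
\[
\tfrac12\sum_v|x_v-x_v'|\,I(T_v^{(n)})^{1/2}
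\]
for every $n$. The function is therefore constant. Letting $m\to\infty$ gives $P_0(F)\in\{0,1\}$, so (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
On a spherically symmetric tree, \eqref{eq:series} is the energy of the uniform flow of mass $1$. Conversely, by Lemma \ref{lem:cap}(i), a nonzero flow of finite energy can be normalized to have mass $1$. In generation $n$, the edges with $\t_e\ge1/(2N_n)$ then carry at least half of the flow. This generation contributes at least $2^{-1-\beta}N_n^{-\beta}\Lambda(nN_n^{-\beta})^\gamma$ to the energy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Here the constants depend on the law of $R_e$. A network is transient if and only if some nonzero flow satisfies $\sum R_e\t_e^2<\infty$, or equivalently if its effective conductance to infinity is positive (\cite{LP}, Chapter 2).

Let $\sum\t_e^{1+\beta}<\infty$. We have $E\min(1,R_e\t_e)\le C\t_e^\beta$. So, almost surely, $\sum_{e\in\w}R_e\t_e<\infty$ for $\t$-almost every ray $\w$. Restrict $\t$ to the rays on which this sum is at most $b$. For large $b$ we get a nonzero flow $\t'\le\t$ with $\sum R_e\t_e'^2\le b\|\t\|$.

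Conversely, suppose that the network is transient with positive probability. In $T^{(n)}$, let $\mathcal C_e$ be the effective conductance from $e^-$ to generation $n$ through $e$. Put $\chi(t)=t/(1+t)$ and $z_e=E\chi(\mathcal C_e)\in(0,1)$. For non-terminal $e$, let $\mathcal C=\sum_{f\in\ch(e)}\mathcal C_f$ and $y=\sum_{f\in\ch(e)}z_f$. The series law reads
\[
\chi(\mathcal C_e)=\frac{\chi(\mathcal C)}{1+R_e\chi(\mathcal C)}.
\]
Subadditivity of $\chi$ and Jensen's inequality give $z_e\le E[y/(1+R_ey)]$. Hence
\[
1-z_e/y\ge\tfrac12P(R_e\ge1/z_e)\ge cz_e^\beta .
\]
Apply the construction \eqref{eq:flow} with $z_e$ in place of $Z_e$. By \eqref{eq:tele} it gives a flow on $T^{(n)}$ with $\sum_{e\in\w}\t_e^\beta\le C$ on every ray. Its mass is at least the expectation of $\chi$ of the conductance to infinity, which is positive. A subsequential limit of these flows is nonzero and satisfies $\sum\t_e^{1+\beta}\le C\|\t\|$.
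\end{proof}

\section{Proofs for truncation and loss of information}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:rays}]
Write $\eta=V(\t)$. Then $\En(\t)\le\eta\|\t\|$ and $\sum_{f\ge e}\t_fw_f\le\eta\t_e$ for every $e$.

\emph{Step 1: influence of one increment.} Adding $a$ to $\xi_f$ shifts the argument of $\bar M_f$ by $a$. Truncation is $1$-Lipschitz, so for $g\le f$ the value $\bar M_g(z)$ changes by at most
\begin{equation}\label{eq:infl}
\min(\t_f|a|,\,18\tau_f).
\end{equation}
Let $F$ be any function of the increments whose variation in each $\xi_f$ obeys this bound. Reveal the increments in a fixed order, and write $F-EF=\sum_f\Delta_f$ as a sum of martingale differences. With $\xi'_f$ an independent copy of $\xi_f$, we have $|\Delta_f|\le E[\min(\t_f|\xi_f-\xi'_f|,18\tau_f)\mid\xi_f]$. So, by \eqref{eq:tail},
\begin{equation}\label{eq:mart}
|\Delta_f|\le18\tau_f,\qquad E[\Delta_f^2\mid\text{past}]\le C_1\ell_f\t_f^\alpha\tau_f^{2-\alpha}=C_1\t_fw_f .
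\end{equation}
The variable $M(0)$ is a bounded odd function of the increments. It is therefore centered, and $EM(0)^2\le C_1\En(\t)$. This proves the first assertion. For the second we may assume that $C_1\eta\le1/4$, as it is otherwise trivial.

\emph{Step 2: a sufficient condition for $E_\w$.} Let $\w=(e_1,\dots,e_n)$. Abbreviate $\t_i=\t_{e_i}$, $\tau_i=\tau_{e_i}$, $X_i=X_{e_i^+}$, and put $\t_{n+1}=0$. Define
\[
Y_i=\sum_{f\in\ch(e_i),\ f\notin\w}\bar M_f(X_i),\qquad S_i=\sum_{j\ge i}Y_j .
\]
Each $Y_i$ is an odd function of the increments in the branches that leave $\w$ at $e_i^+$. Thus the $Y_i$ are independent and symmetric. We claim that $E_\w$ occurs if
\begin{equation}\label{eq:suff}
|X_i|\le\t_i^{-1/2}\quad\text{and}\quad|S_i|\le4\tau_i\qquad\text{for all }i .
\end{equation}
Indeed, let $|z|\le\|\t\|^{-1/2}$, so that $|X_j-z|\le2\t_j^{-1/2}$ for all $j$. Suppose that no truncation occurs at $e_{i+1},\dots,e_n$. The branches leaving $\w$ at $e_j^+$ have total Lipschitz constant $\t_j-\t_{j+1}$ for $j<n$, and the terminal edge contributes $\t_n(X_n-z)$. Hence
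\[
|M_{e_i}(z)-S_i|\le2\sum_{j\ge i}(\t_j-\t_{j+1})\t_j^{-1/2}\le4\t_i^{1/2}\le4\tau_i .
\]
So $|M_{e_i}(z)|<9\tau_i$, and the claim follows by backward induction.

To bound the probability that the first condition in \eqref{eq:suff} fails, replace $\xi_{e_j}$ by the centered variable $\xi_{e_j}\mathbf 1\{|\xi_{e_j}|\le\t_j^{-1/2}\}$. Then apply the H\'ajek--R\'enyi inequality \eqref{eq:HR} with weights $\t_j^{1/2}$. By \eqref{eq:tail}, the probability is at most $C\sum_j\ell_{e_j}\t_j^\beta\le C\eta$.

\emph{Step 3: the sums $S_i$.} The function $t\Lambda(|e|t^\beta)$ is nondecreasing in $t$ and nonincreasing in $|e|$. So $\tau_e$ is nonincreasing along rays. Call $e$ \emph{marked} if it is the first edge on its path from the root for which $\tau$ lies in the dyadic interval $(2^{k},2^{k+1}]$ containing $\tau_e$. If $|S_j|>4\tau_j$ for some $j$, then $\max_{j\ge i}|S_j|>2\tau_e$ for some marked edge $e=e_i$. By L\'evy's inequality \eqref{eq:Levy}, this last event has probability at most $2P(|S_i|>2\tau_e)$.

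The centered variable $S_i$ depends only on the $\xi_f$ with $f>e$, and it satisfies \eqref{eq:infl}. Decompose it as in Step 1. Call $f>e$ \emph{light} if $\tau_f\le\tau_e/(24K_e^2)$, and \emph{heavy} otherwise. The light differences are bounded by $3\tau_e/(4K_e^2)$. Their conditional variances sum to at most $C_1\eta\t_e\le\tau_e^2/(4K_e^2)$. By Freedman's inequality \eqref{eq:Freed}, their sum exceeds $\tau_e$ in absolute value with probability at most $2\exp(-K_e^2)\le2u_e$. For the heavy differences we use Chebyshev's inequality. The rays through $e$ have total mass $\t_e$, and so
\begin{equation}\label{eq:sum}
\sum_\w\t(\w)P(\exists j:\ |S_j|>4\tau_j)\le4\sum_{e\text{ marked}}\t_eu_e+2C_1\sum_{e\text{ marked}}K_e^{-2}\sum_{f>e\text{ heavy}}\t_fw_f .
\end{equation}

If $f$ is heavy for $e$, then $K_e^{-2}<24\tau_f/\tau_e$. A path has at most one marked edge for each dyadic interval, so for fixed $f$ the sum of $\tau_f/\tau_e$ over marked $e<f$ is at most $3$. The second term of \eqref{eq:sum} is thus at most $C\En(\t)$.

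For the first term, fix a ray $\w$ and an edge $f\in\w$. Number the marked edges $e\ge f$ of $\w$ by $k=0,1,\dots$. The $k$-th of them satisfies
\[
\t_e\le\min(\t_f,\tau_e^2)\le\t_f\min(1,4^{1-k}K_f^2)\le\t_f\,(4^{1-k}K_f^2)^{\gamma}.
\]
Summing a geometric series, and using $K_f^{2\beta\gamma}\le K_f^{2\gamma}$, we get
\[
\sum_{e\in\w\text{ marked}}u_e=\sum_{f\in\w}\ell_f\sum_{\substack{e\in\w\text{ marked}\\ e\ge f}}\t_e^\beta\le C\sum_{f\in\w}w_f\le C\eta .
\]
Integrating over $\w$ bounds the first term of \eqref{eq:sum} by $C\eta\|\t\|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Let $s=\ell_e^{1/\alpha}$. Assumption \ref{ass:smooth} gives $I(\psi_e)\le A^2s^{-2}$ and $J(\psi_e)\le A^2s^{-4}$. By Lemma \ref{lem:calc}(ii), $Z_e\le A^2s^{-2}$, that is, $h_e\le A^\alpha$.

Let $e$ be non-terminal. Let $\kappa$ be the probability density proportional to $(z-1)^4(2-z)^4$ on $[1,2]$, for which $I$ and $J$ are finite. Put $\kappa_L(z)=\kappa(z/L)/L$ with $L=CZ_e^{-1/2}$. For $C$ large enough,
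\[
L\ge s,\qquad I(\kappa_L)\le Z_e/2,\qquad J(\kappa_L)\le2Z_e^2 .
\]
By \eqref{eq:low} we can write $\psi_e=\eps\kappa_L+(1-\eps)\nu$, where $\nu$ is a probability density and $\eps=ch_e\le1/2$. Put $Z=Z(q_e)\ge Z_e$. Lemma \ref{lem:calc}(ii) gives
\[
I(p_e)\le\eps Z/2+(1-\eps)Z,\qquad J(p_e)\le2\eps Z^2+4(1-\eps)Z^2 .
\]
Hence $Z_e\le(1-\eps/2)^{1/2}Z\le(1-\eps/4)Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Since $\delta<1$, the cut is not $\{e\}$, so $e$ is not terminal. Let $B_f=X_{f^-}-X_{e^+}$ for $f\in\Pi$. Then
\begin{equation}\label{eq:mix}
q_e(a)=E\prod_{f\in\Pi}p_f(a+B_f).
\end{equation}

\emph{Step 1: reduction to Fisher information.} By \eqref{eq:mix} and Lemma \ref{lem:calc}, we have $I(q_e)\le\sum_\Pi I(p_f)$ and, for small $\delta_0$,
\[
J(p_e)\le J(q_e)\le\sum_\Pi J(p_f)+2\Big(\sum_\Pi I(p_f)\Big)^2\le\big(4\delta+2(1+\delta)^2\big)Z_e^2\le3Z_e^2 .
\]
Thus $\frac12\sqrt J<Z_e\le Z(q_e)$ for both families. It follows that $Z_e=I(p_e)$ and $Z(q_e)=I(q_e)$.

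Rescaling the real line multiplies all edge lengths by a constant and leaves $h_e$ unchanged. So we may assume that $I(q_e)=1$. Then $(1+\delta)^{-1}\le Z_e\le1$ and, with $s=\ell_e^{1/\alpha}$,
\begin{equation}\label{eq:norm}
1\le\sum_\Pi I(p_f)\le1+\delta,\qquad\sum_\Pi J(p_f)\le4\delta,\qquad h_e\le s^\alpha\le2\delta\le1 .
\end{equation}
Put $K^2=\frac1{96}\log(1/\delta)$, which is large when $\delta_0$ is small. It suffices to prove that
\begin{equation}\label{eq:goal}
1-I(p_e)\ge cs^\alpha K^{2-\alpha}.
\end{equation}

\emph{Step 2: the loss as a Bayes risk.} Let $Y$ be the vector of leaves below $e$. Let $Q_a$ be the joint law of $B=(B_f)$ and $Y$ given $X_{e^+}=a$, and $E_a$ the corresponding expectation. Consider the scores
\[
\rho(a)=\frac{q_e'(a;Y)}{q_e(a;Y)},\qquad\rho_*=\frac{p_e'(0;Y)}{p_e(0;Y)},\qquad\sigma(a)=\sum_{f\in\Pi}\frac{p_f'}{p_f}(a+B_f;Y).
\]
When $X_{e^-}=0$, the score $\rho_*$ is the conditional expectation of $\rho(\xi_e)$ given $Y$. Therefore
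\begin{equation}\label{eq:risk}
1-I(p_e)=\int\psi_e(a)\,\mathcal R(a)\,da,\qquad\mathcal R(a)=E_a(\rho(a)-\rho_*)^2 .
\end{equation}
In the same way $\rho(a)=E_a[\sigma(a)\mid Y]$, so \eqref{eq:norm} gives $E_a(\sigma(a)-\rho(a))^2\le\delta$.

We may assume that $1-I(p_e)\le s^\alpha K^2$, since otherwise \eqref{eq:goal} holds. As $P(|\xi_e|\le s)\ge c$, there is then a point $b\in[-1,1]$ with $\mathcal R(b)\le C\delta K^2$. Hence the event $F=\{|\rho_*-\sigma(b)|>1\}$ satisfies
\begin{equation}\label{eq:F}
Q_b(F)\le C\delta K^2 .
\end{equation}

\emph{Step 3: change of measure.} Let $a=b+t$ with $K/2\le t\le K$. Given $B$, the experiment is a product. By \eqref{eq:norm}, Lemma \ref{lem:prod} below applies to it when $\delta_0$ is small. The law of $B$ does not depend on $a$. So the event
\[
H=\{\sigma(b)\ge K/8,\ \ dQ_a/dQ_b\le\exp(48K^2)\}
\]
has $Q_a$-probability at least $3/4$. Since $\exp(48K^2)=\delta^{-1/2}$, the bound \eqref{eq:F} gives
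\[
Q_a(H\cap F)\le C\delta^{1/2}K^2\le1/8 .
\]
Also $Q_a(|\rho(a)|>4)\le1/16$. Thus, with $Q_a$-probability at least $1/2$,
\[
\rho_*-\rho(a)\ge K/8-5\ge K/16 .
\]
Hence $\mathcal R(a)\ge K^2/512$ on the interval $[b+K/2,b+K]$. On this interval $\psi_e\ge cs^\alpha K^{-1-\alpha}$, by \eqref{eq:low}. Now \eqref{eq:risk} gives \eqref{eq:goal}.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

We used three classical inequalities for partial sums $\Sigma_i=\sum_{j\le i}\zeta_j$, $i\le n$. If the $\zeta_j$ are independent and centered, and $a_1\ge a_2\ge\dots>0$, the H\'ajek--R\'enyi inequality states that
\begin{equation}\label{eq:HR}
P\big(\max_ia_i|\Sigma_i|>1\big)\le\sum_ja_j^2E\zeta_j^2 .
\end{equation}
If they are independent and symmetric, L\'evy's inequality states that
\begin{equation}\label{eq:Levy}
P\big(\max_i|\Sigma_i|>t\big)\le2P(|\Sigma_n|>t).
\end{equation}
If they are martingale differences bounded by $b$ in absolute value, with conditional variances summing to at most $v$, then by \cite{Freedman}
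\begin{equation}\label{eq:Freed}
P(|\Sigma_n|>t)\le2\exp\Big(-\frac{t^2}{2(v+bt/3)}\Big).
\end{equation}

The next lemma collects standard properties of $I$ and $J$. The integration by parts in (iii) is of the kind used by \cite{LV}. For a density $\kappa$ on $\R$ we write $I(\kappa)=\int(\kappa')^2/\kappa$ and $J(\kappa)=\int(\kappa'')^2/\kappa$.

\begin{lem}\label{lem:calc}
Let $p$ and $p_1,\dots,p_n$ be regular families.
\begin{enumerate}
\item[(i)] For the product family,
\[
I\Big(\prod p_i\Big)=\sum I(p_i),\qquad J\Big(\prod p_i\Big)=\sum J(p_i)+4\sum_{i<j}I(p_i)I(p_j).
\]
In particular $Z(\prod p_i)\le\sum Z(p_i)$.
\item[(ii)] The functionals $I$ and $J$ are convex and invariant under translations of $y$. So a mixture of translates of $p$ is regular and has no larger $I$, $J$ or $Z$. If $\kappa$ is a $C^2$ probability density with $I(\kappa),J(\kappa)<\infty$, then $\tilde p(x)=\int\kappa(a)p(x+a)\,da$ satisfies $I(\tilde p)\le I(\kappa)$ and $J(\tilde p)\le J(\kappa)$.
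\item[(iii)] Let $\rho=p'/p$ and $G=\sqrt p$. Then
\[
\int\rho^4p\le\tfrac94J(p),\qquad\|G'\|_2^2=\tfrac14I(p),\qquad\|G''\|_2^2\le J(p).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $p'/p$ is bounded, the ratio $p(x+a)/p(x)$ is bounded for bounded $a$. This justifies all differentiations under the integral sign. In particular $p'/p$ and $p''/p$ are centered.

(i) For $p=\prod p_i$ we have $p'/p=\sum\rho_i$ and $p''/p=\sum p_i''/p_i+2\sum_{i<j}\rho_i\rho_j$. In each expression the terms are orthogonal. This gives the two identities, and they imply $J(p)\le4(\sum Z(p_i))^2$.

(ii) The function $(a,b)\mapsto a^2/b$ is convex for $b>0$. For the last assertion, differentiate $\tilde p(x)=\int\kappa(z-x)p(z)\,dz$ and apply the Cauchy--Schwarz inequality.

(iii) The integral $\int(p')^3p^{-2}\,dy$ does not depend on $x$. Differentiating it gives $2\int\rho^4p=3\int\rho^2p''$, and the Cauchy--Schwarz inequality gives the first bound. The other two follow from $G'=\rho G/2$ and $G''=(p''/(2p)-\rho^2/4)G$.
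\end{proof}

The following lemma is a quantitative, one-sided form of Le Cam's expansion of the likelihood (cf. \cite{vdV}, Theorem 7.2).

\begin{lem}[products with small factors]\label{lem:prod}
Let $Q_x$ have density $\prod p_i(x)$, where the $p_i$ are regular, $1\le\sum I(p_i)\le2$ and $\sum J(p_i)\le4\delta$. Let $\sigma=\sum p_i'(0)/p_i(0)$. If $t\ge32$ and $t^4\delta\le10^{-4}$, then
\[
Q_t\big(\sigma\ge t/4,\ \ dQ_t/dQ_0\le\exp(48t^2)\big)\ge3/4 .
\]
\end{lem}

\begin{proof}
All expectations are under $Q_t$. Write $I_i=I(p_i)$, $J_i=J(p_i)$, $G_i=\sqrt{p_i}$, and
\[
W_i=\frac{G_i(0)}{G_i(t)}-1,\qquad U_i=\frac{2G_i'(0)}{G_i(t)},\qquad r_i=\frac{G_i(t)-G_i(0)-tG_i'(0)}{G_i(t)} .
\]
Then $W_i=-tU_i/2-r_i$. Taylor's formula in $L^2$, Lemma \ref{lem:calc}(iii) and $\int G_iG_i'=0$ give
\[
-2EW_i=EW_i^2\le\frac{t^2I_i}4,\quad EU_i^2=I_i,\quad Er_i^2\le\frac{t^4J_i}4,\quad EU_i\ge\frac{tI_i}2-\frac{t^2}2\sqrt{I_iJ_i}.
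\]
Note that $t^2\sum\sqrt{I_iJ_i}\le t^2\sqrt{8\delta}\le1/16$. We show that each of the following four events fails with probability at most $1/16$.

\begin{enumerate}
\item \emph{All $|W_i|\le1/2$.} Expanding at $t$ gives $W_i=-t\rho_i(t)/2+\tilde r_i$, where $\rho_i=p_i'/p_i$ and $E\tilde r_i^2\le t^4J_i/4$. Thus
\[
Q_t(|W_i|>1/2)\le16t^4E\rho_i(t)^4+16E\tilde r_i^2\le40t^4J_i .
\]
These probabilities sum to at most $160t^4\delta$.
\item \emph{$2|\sum W_i|+2\sum W_i^2\le48t^2$.} The left side has expectation at most $t^2/2+\sqrt2\,t+t^2\le3t^2$.
\item \emph{$2\sum|U_ir_i|\le1$.} The left side has expectation at most $t^2\sum\sqrt{I_iJ_i}$.
\item \emph{$\sum U_i\ge t/2-7$.} The sum has mean at least $t/2-1$ and variance at most $2$.
\end{enumerate}

Suppose that all four events occur. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$,
\[
\log\frac{dQ_t}{dQ_0}=-2\sum\log(1+W_i)\le48t^2 .
\]
Moreover,
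\[
\sigma=\sum\frac{U_i}{1+W_i}=\sum U_i+\sum\frac{tU_i^2/2+U_ir_i}{1+W_i}\ge\sum U_i-2\sum|U_ir_i|\ge\frac t2-8\ge\frac t4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
(i) The function $\Lambda$ is nonincreasing. Since $\Lambda\ge2$ and $\gamma<1$, the function $u^{1/2}\Lambda(u)^\gamma$ is nondecreasing. These two facts give the two inequalities.

(ii) The energy is the $\t$-integral of the potential $\sum_{e\in\w}w_e(\t_e)$. So the rays of potential at most $2b$ have mass at least $\|\t\|/2$. Let $\t'\le\t$ be the restriction of $\t$ to these rays. Every edge with $\t'_e>0$ lies on one of them, and hence $V(\t')\le2b$. By (i), the flow $(2b)^{-2/\beta}\t'$ is admissible in \eqref{eq:cap}.

(iii) Restricting a flow to fewer generations does not increase $V$. This gives monotonicity and $\Capa(T^{(n)})\ge\Capa(T)$. Admissible flows have mass at most $\Capa(T^{(1)})<\infty$. By local finiteness, nearly optimal flows on $T^{(n)}$ therefore converge along a subsequence, edge by edge. The limit is admissible on $T$ and has mass $\lim\Capa(T^{(n)})$. The last assertion follows from (ii) and $\En(\t)\le V(\t)\|\t\|$.
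\end{proof}

\end{document}
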